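\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title{Stanley's monotonicity theorem beyond toric varieties}
\author{Claude}
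\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley proved that the $h^*$-vector of a lattice polytope increases under inclusion. We prove the corresponding statement for line bundles on any projective scheme that satisfies the standard vanishing theorems, with an injective map of line bundles in place of an inclusion of polytopes. The theorem applies to all varieties of Fano type, to Schubert varieties in every type and characteristic, and to cotangent line bundles on moduli spaces of stable pointed rational curves. It also proves the monotonicity conjecture of Eur and Larson for arbitrary matroids, realizable or not, when the smaller polytope is a Minkowski summand of the larger one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The $h^*$-polynomial of a lattice polytope is the numerator of its Ehrhart series. Stanley showed that its coefficients are nonnegative \cite{Sta80}, and that each of them weakly increases when the polytope is enlarged, even if the dimension goes up \cite{Sta93}. The second result has since been reproved using irrational decompositions \cite{BS}, orbifold cohomology \cite{Stapledon}, and half-open decompositions \cite{JS}. These three proofs begin by subdividing the larger polytope.

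Counting lattice points amounts to computing Euler characteristics of nef line bundles on toric varieties, so $h^*$-polynomials make sense for line bundles on other spaces, where there may be nothing to subdivide. Nonnegativity carries over whenever the section ring is Cohen--Macaulay and has a linear system of parameters. Monotonicity is less clear. A surjection of standard graded Cohen--Macaulay rings can only decrease the $h$-vector \cite{Sta93}, but an injection of line bundles gives an \emph{inclusion} of section rings, and the $h$-vector of a Cohen--Macaulay subring need not be smaller (Example~\ref{ex:curve}). Eur and Larson raised the problem for wonderful varieties and, more generally, for matroids \cite[Conjecture 5.12]{EL}.

We show that monotonicity follows from vanishing theorems alone. This settles the problem for large classes of varieties. For arbitrary matroids we obtain the case of Minkowski summands; we do not prove the Eur--Larson conjecture in full.

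\subsection{Definitions}
Let $X$ be a projective scheme over an infinite field $\F$, with $H^0(X,\cO_X)=\F$. We do not assume that $X$ is reduced or irreducible. For a semiample line bundle $L$ on $X$, let $\nu(L)$ be the dimension of the image of $X$ under the map given by a globally generated positive power of $L$. The {\bf $h^*$-polynomial} of $L$ is
\[
h^*(L;t)=\sum_i h_i^*(L)\,t^i\coloneqq(1-t)^{\nu(L)+1}\sum_{q\ge0}\chi(X,L^q)\,t^q.
\]
We say that a semiample line bundle $L$ is {\bf Ehrhart} if
\begin{align}
H^i(X,L^q)&=0 \qquad\text{for all $i>0$ and $q\ge0$, and}\tag{E1}\label{E1}\\
H^i(X,L^{-q})&=0 \qquad\text{for all $i<\nu(L)$ and $q\ge1$.}\tag{E2}\label{E2}
\end{align}
A pair $(A,B)$ is an {\bf Ehrhart pair} if $A^aB^b\coloneqq A^{\otimes a}\otimes B^{\otimes b}$ is Ehrhart for all $a,b\ge0$. Inequalities between polynomials are always meant coefficient by coefficient.

\subsection{The monotonicity theorem}
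Our main result is the following.

\begin{theorem}\label{main}
Let $(A,B)$ be an Ehrhart pair of globally generated line bundles on $X$. If there is an injective map of sheaves $s\colon A\to B$, then
\[
h^*(A;t)\le h^*(B;t).
\]
\end{theorem}

When $X$ is a variety, the last hypothesis says only that $B\otimes A^{-1}$ has a nonzero section. We do not require $B\otimes A^{-1}$ to be nef, and we allow $\nu(A)<\nu(B)$.

\begin{remark}
Lattice polytopes $P\subset Q$ define globally generated line bundles on the toric variety of $P+Q$, together with an injection between them. These form an Ehrhart pair by the Demazure and Batyrev--Borisov vanishing theorems \cite[Section 9.2]{CLS}. In this case, Theorem~\ref{main} is Stanley's theorem.
\end{remark}

Global generation cannot be dropped (Example~\ref{ex:dP}). Without it, one has to change the denominator, as one does for rational polytopes. Write $[m]\coloneqq1+t+\cdots+t^{m-1}$.

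\begin{theorem}\label{period}
Let $(A,B)$ be an Ehrhart pair with an injection $s\colon A\to B$, and let $m$ be a positive integer such that $A^m$ and $B^m$ are globally generated. Then
\[
[m]^{\nu(A)+1}\,h^*(A;t)\le[m]^{\nu(B)+1}\,h^*(B;t).
\]
\end{theorem}

The proof also tells us where equality can occur. The {\bf Cayley ring} of the pair $(A,B)$ is
\[
C\coloneqq\bigoplus_{a,b\ge0}C_{a,b},\qquad C_{a,b}\coloneqq H^0(X,A^aB^b),
\]
graded by $a+b$.

\begin{theorem}\label{equality}
Assume the hypotheses of Theorem~\ref{main}.
\begin{itemize}
\item[(1)] If $\nu(A)=\nu(B)$ and $h^*(A;t)=h^*(B;t)$, then $s$ is an isomorphism.
\item[(2)] Suppose that $C$ is generated in degree one. If $h_i^*(A)=h_i^*(B)$ for some $i\ge1$, then $h_j^*(A)=h_j^*(B)$ for all $j\ge i$.
\end{itemize}
\end{theorem}

\subsection{Varieties of Fano type and Schubert varieties}
A normal complex projective variety $X$ is of {\bf Fano type} if there is an effective $\mathbb{Q}$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. The analogous class in positive characteristic consists of the globally $F$-regular varieties of Smith \cite{Smith}. For these varieties, no cohomological hypothesis is needed.

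\begin{theorem}\label{fano}
Let $X$ be one of the following:
\begin{itemize}
\item[(1)] a complex variety of Fano type;
\item[(2)] a globally $F$-regular projective variety over an algebraically closed field;
\item[(3)] a Schubert variety in a flag variety $G/P$ over any algebraically closed field.
\end{itemize}
If $A$ and $B$ are globally generated line bundles on $X$ and $B\otimes A^{-1}$ has a nonzero section, then $h^*(A;t)\le h^*(B;t)$.
\end{theorem}

Nef line bundles on a variety of Fano type are semiample, and we will see that Theorem~\ref{period} applies to any two of them whose difference is effective.

\subsection{The moduli space $\Mbar_{0,n}$}
Let $\LL_1,\ldots,\LL_n$ be the cotangent line bundles on the complex moduli space $\Mbar_{0,n}$, and put $\LL^{\mathbf a}\coloneqq\LL_1^{a_1}\otimes\cdots\otimes\LL_n^{a_n}$. The Euler characteristics of these bundles were computed by Lee \cite{Lee}. Li recently showed that $h^*(\LL_1\otimes\LL_2;t)=\sum_k\binom{n-3}{k}^2t^k$ \cite{Li}.

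\begin{theorem}\label{psi}
If $0\le a_i\le b_i$ for all $i$, then $h^*(\LL^{\mathbf a};t)\le h^*(\LL^{\mathbf b};t)$. In particular, if at least two entries of $\mathbf b$ are positive, then $h_k^*(\LL^{\mathbf b})\ge\binom{n-3}{k}^2$ for all $k$.
\end{theorem}

\subsection{Matroids}
Let $M$ be a loopless matroid on a finite set $E$. Larson, Li, Payne, and Proudfoot constructed a ring $K(M)$ and an Euler characteristic $\chi(M,-)\colon K(M)\to\mathbb{Z}$, which agree with those of the wonderful variety whenever $M$ is realizable \cite{LLPP}. A {\bf generalized permutohedron} is a lattice polytope in $\mathbb{R}^E$ whose edges are parallel to differences of coordinate vectors. Such a polytope $P$ defines a globally generated line bundle $\cL_P$ on the permutohedral variety $X_E$, and hence a class in $K(M)$. Following \cite{EL}, we put
\[
h^*(M,P;t)\coloneqq(1-t)^{d+1}\sum_{q\ge0}\chi(M,\cL_P^q)\,t^q,
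\]
where $d$ is the degree of the polynomial $q\mapsto\chi(M,\cL_P^q)$.

Eur and Larson conjectured that $h^*(M,P;t)\le h^*(M,Q;t)$ whenever $P\subset Q$ \cite[Conjecture 5.12]{EL}. For Boolean matroids, this is a case of Stanley's theorem. When $P$ is a point, it is the nonnegativity of $h^*(M,Q;t)$, which was proved by Eur, Fink, and Larson \cite[Theorem B]{EFL}.

\begin{theorem}\label{matroid}
For any loopless matroid $M$ and any generalized permutohedra $P$ and $R$, we have
\[
h^*(M,P;t)\le h^*(M,P+R;t).
\]
If the two sides have the same coefficient in some positive degree, then they have the same coefficients in all higher degrees.
\end{theorem}

\begin{remark}
When $M$ is realizable, one may instead apply Theorem~\ref{main} to the wonderful variety, using \cite[Theorem A]{EFL}, and then $P+R$ can be replaced by any generalized permutohedron containing $P$. Remark~\ref{obstacle} explains why our argument does not give this for other matroids.
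\end{remark}

\subsection{Structure of the paper}
In Section~\ref{sec:rings}, we show that the Cayley ring of the pair $(A,B)$ is Cohen--Macaulay. In Section~\ref{sec:mono}, we use it to construct a Cohen--Macaulay ring that has the Hilbert series of the section ring of $B$ and surjects onto the section ring of $A$. Theorems~\ref{main}, \ref{period}, and \ref{equality} follow. Section~\ref{sec:apps} contains the proofs of Theorems~\ref{fano}, \ref{psi}, and \ref{matroid}, and Section~\ref{sec:ex} contains examples.

\section{Section rings}\label{sec:rings}
For a line bundle $L$, let $R(L)\coloneqq\bigoplus_{q\ge0}H^0(X,L^q)$. For a vector space $V$, let $\PP(V)\coloneqq\Proj\Sym V$. We use \cite{BH} as a reference for depth and local cohomology. The first lemma is standard, but we include a proof because $X$ is an arbitrary projective scheme and $L$ need not be ample.

\begin{lemma}\label{CM}
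Let $L$ be a line bundle that satisfies \eqref{E1}, and let $V\subset H^0(X,L^m)$ be a subspace without base points, where $m\ge1$.
\begin{itemize}
\item[(1)] The ring $R(L)$ is a finite module over $\Sym V$. Its Hilbert function is the polynomial $\chi(X,L^q)$, which has degree $\nu(L)$.
\item[(2)] If $L$ also satisfies \eqref{E2}, then $R(L)$ is Cohen--Macaulay of dimension $\nu(L)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\colon X\to\PP(V)$ be the map given by $V$, whose image has dimension $\nu\coloneqq\nu(L)$. For $0\le j<m$, let $\cF_j\coloneqq f_*L^j$. For large $q$, Serre vanishing and the Leray spectral sequence give
\[
H^0\big(\PP(V),(R^if_*L^j)(q)\big)=H^i(X,L^{j+mq}).
\]
Thus \eqref{E1} implies that $R^if_*L^j=0$ for $i>0$, and consequently
\begin{equation}\label{leray}
H^i\big(\PP(V),\cF_j(q)\big)=H^i(X,L^{j+mq})\qquad\text{for all $i$ and all $q\in\mathbb{Z}$.}
\end{equation}
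As a module over $\Sym V$, the ring $R(L)$ is the direct sum of the finitely generated modules $N_j\coloneqq\bigoplus_{q\ge0}H^0(\cF_j(q))$. The support of $\cF_0$ is $f(X)$, so $\chi(X,L^{mq})=\chi(\cF_0(q))$ has degree $\nu$. This proves (1), and shows that $\dim R(L)=\nu+1$.

We now prove (2). If $\nu=0$, then a general element $\theta\in V$ vanishes nowhere on $X$. It is therefore a nonzerodivisor on the one-dimensional ring $R(L)$, and we are done. Suppose that $\nu\ge1$. We have $j+mq<0$ whenever $q<0$, so \eqref{E2} and Equation~\eqref{leray} show that $N_j=\bigoplus_{q\in\mathbb{Z}}H^0(\cF_j(q))$. The local cohomology of $N_j$ at the irrelevant ideal $\mathfrak m$ therefore vanishes in degrees $0$ and $1$. For $1\le i<\nu$, we have
\[
H_{\mathfrak m}^{i+1}(N_j)=\bigoplus_{q\in\mathbb{Z}}H^i(X,L^{j+mq})=0
\]
by \eqref{E1} and \eqref{E2}. Hence $\depth R(L)\ge\nu+1$.
\end{proof}

For the rest of this section and the next, we fix $A$, $B$, $s$, and $m$ as in Theorem~\ref{period}, and we put
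\[
e\coloneqq\nu(A)\qquad\text{and}\qquad d\coloneqq\nu(B).
\]

\begin{lemma}\label{dimension}
We have $e\le d$, and $\nu(A^aB^b)=d$ for all $a\ge0$ and $b\ge1$.
\end{lemma}

\begin{proof}
Multiplication by $s^a$ is injective, so
\begin{equation}\label{upper}
h^0(X,A^aB^b)\le h^0(X,B^{a+b}).
\end{equation}
Since $A^m$ is globally generated and $\F$ is infinite, there is a section of $A^m$ that does not vanish at any associated point of $X$. Multiplication by this section is injective, so
\begin{equation}\label{lower}
h^0(X,B^b)\le h^0(X,A^aB^b)\qquad\text{whenever $m$ divides $a$.}
\end{equation}
Now replace $(a,b)$ by $(mqa,mqb)$, and compare degrees in $q$ using Lemma~\ref{CM}(1).
\end{proof}

Let $\pi\colon Y\to X$ be the $\PP^1$-bundle $\Proj_X\Sym(A\oplus B)$, and let $H\coloneqq\cO_Y(1)$. It comes with a surjection $\pi^*A\oplus\pi^*B\to H$.

\begin{proposition}\label{cayley}
The Cayley ring $C$ is Cohen--Macaulay of dimension $d+2$, and it is a finite module over $\Sym V$, where $V\coloneqq C_{m,0}\oplus C_{0,m}$.
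\end{proposition}

\begin{proof}
For $q\ge0$, we have $\pi_*H^q=\bigoplus_{a+b=q}A^aB^b$ and $R^1\pi_*H^q=0$. Hence $R(H)=C$, and $H$ satisfies \eqref{E1}. At each point of $Y$, one of the maps $\pi^*A\to H$ and $\pi^*B\to H$ is surjective. Since $A^m$ and $B^m$ are globally generated, it follows that $V\subset H^0(Y,H^m)$ has no base points.

By Equations~\eqref{upper} and \eqref{lower}, we have
\[
\sum_{j=0}^q h^0(X,B^{mj})\le h^0(Y,H^{mq})\le(mq+1)\,h^0(X,B^{mq}).
\]
Both bounds are polynomials in $q$ of degree $d+1$, so $\nu(H)=d+1$ by Lemma~\ref{CM}(1).

For $q\ge1$, we have $\pi_*H^{-q}=0$, and relative duality computes $R^1\pi_*H^{-q}$. This gives
\[
H^i(Y,H^{-q})\;=\bigoplus_{\substack{a+b=q\\ a,b\ge1}}H^{i-1}(X,A^{-a}B^{-b}).
\]
By Lemma~\ref{dimension} and \eqref{E2}, every summand vanishes when $i<d+1$. Thus $H$ satisfies \eqref{E2}, and we may apply Lemma~\ref{CM} to $H$.
\end{proof}

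\section{Monotonicity}\label{sec:mono}
Consider the following ideals in $C$:
\[
J_A\coloneqq\bigoplus_{a\ge1,\,b\ge0}C_{a,b}\qquad\text{and}\qquad J_B\coloneqq\bigoplus_{a\ge0,\,b\ge1}C_{a,b}.
\]
We have $C/J_A=R(B)$ and $C/J_B=R(A)$. Regarding $s$ as a section of $B\otimes A^{-1}$, we obtain injections $C_{a,b}\to C_{a-1,b+1}$ for all $a\ge1$. Together they define an injective homomorphism of $C$-modules
\[
\sigma\colon J_A\to C
\]
that preserves the total degree. Its image is an ideal contained in $J_B$. We define
\[
G\coloneqq C/\sigma(J_A).
\]

\begin{proposition}\label{G}
The graded ring $G$ is Cohen--Macaulay of dimension $d+1$. It has the same Hilbert series as $R(B)$, and it surjects onto $R(A)$.
\end{proposition}

\begin{proof}
The surjection exists because $\sigma(J_A)\subset J_B$. We have exact sequences of graded $C$-modules
\[
0\to J_A\to C\to R(B)\to0\qquad\text{and}\qquad 0\to J_A\xrightarrow{\;\sigma\;}C\to G\to0.
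\]
They show that $G$ and $R(B)$ have the same Hilbert series, and so $\dim G=d+1$. By Lemma~\ref{CM} and Proposition~\ref{cayley}, we have $\depth R(B)=d+1$ and $\depth C=d+2$. The first sequence then gives $\depth J_A\ge d+2$, and the second gives $\depth G\ge d+1$ \cite[Proposition 1.2.9]{BH}.
\end{proof}

\begin{remark}
The bundle $\pi$ has two disjoint sections $X_A$ and $X_B$, on which $H$ restricts to $A$ and $B$, respectively. If $Z$ is the zero locus of $s$, then $X_B$ is linearly equivalent to $X_A+\pi^{-1}(Z)$, and $G$ is the coordinate ring of the latter divisor. The fact that the Cohen--Macaulay property passes between linearly equivalent divisors is familiar from the theory of biliaison \cite{Hartshorne}. In the toric case, $G$ takes the place of the face ring of a subdivision of $Q$ in which $P$ is a cell.
\end{remark}

It remains to compare $G$ with its quotient $R(A)$. We follow Stanley's method for surjections \cite{Sta93}. Since $G$ need not be generated in degree one, we first check that a suitable system of parameters exists.

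\begin{lemma}\label{parameters}
There is a homogeneous system of parameters $\theta_0,\ldots,\theta_d\in V$ for $G$ such that $\theta_{e+1},\ldots,\theta_d$ belong to $C_{0,m}$.
\end{lemma}

\begin{proof}
Let $f\colon Y\to\PP(V)$ be the map given by $V$, and let $\Gamma\subset\PP(V)$ be the support of the finite $\Sym V$-module $G$. Then $\Gamma\subset f(Y)$ and $\dim\Gamma=d$. Let $\Lambda\subset\PP(V)$ be the linear subspace cut out by $C_{0,m}$.

Because $B^m$ is globally generated, $f^{-1}(\Lambda)$ is, as a set, the locus where $\pi^*B\to H$ vanishes. This locus is a section of $\pi$ on which $H$ restricts to $A$. Its image under $f$ has dimension $e$, and therefore $\dim(\Gamma\cap\Lambda)\le e$.

The linear system $C_{0,m}$ has no base points outside of $\Lambda$. If $\theta_{e+1},\ldots,\theta_d$ are general elements of it, then their common zero locus in $\Gamma\setminus\Lambda$ has dimension at most $d-(d-e)=e$. By the previous paragraph, the same bound holds for their common zero locus in $\Gamma$. If $\theta_0,\ldots,\theta_e\in V$ are general, then $\theta_0,\ldots,\theta_d$ have no common zero in $\Gamma$, so they form a system of parameters.
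\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{period}]
Choose $\theta_0,\ldots,\theta_d$ as in Lemma~\ref{parameters}. The elements $\theta_{e+1},\ldots,\theta_d$ lie in $J_B$, so they map to zero in $R(A)$. We therefore have a surjection of graded rings
\begin{equation}\label{surjection}
\overline G\coloneqq G/(\theta_0,\ldots,\theta_d)\longrightarrow\overline R\coloneqq R(A)/(\theta_0,\ldots,\theta_e).
\end{equation}
The source is finite dimensional, and hence so is the target. Since $\dim R(A)=e+1$, this means that $\theta_0,\ldots,\theta_e$ is a system of parameters for $R(A)$.

Both $G$ and $R(A)$ are Cohen--Macaulay, so these systems of parameters are regular sequences of elements of degree $m$. Using Proposition~\ref{G} and Lemma~\ref{CM}(1), we find that
\begin{align*}
\Hilb(\overline G;t)&=(1-t^m)^{d+1}\Hilb(R(B);t)=[m]^{d+1}\,h^*(B;t),\\
\Hilb(\overline R;t)&=(1-t^m)^{e+1}\Hilb(R(A);t)=[m]^{e+1}\,h^*(A;t).
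\end{align*}
Theorem~\ref{period} follows from the surjectivity of \eqref{surjection}, and Theorem~\ref{main} is the case $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equality}]
Under the hypotheses of (1), the rings $R(A)$ and $R(B)$ have the same Hilbert series. The injection $H^0(X,A)\to H^0(X,B)$ induced by $s$ is therefore bijective. Since $B$ is globally generated, $s$ is surjective, and so it is an isomorphism.

For (2), take $m=1$, and let $N$ be the kernel of the map \eqref{surjection}. Then $\dim N_i=h_i^*(B)-h_i^*(A)$, and $N$ is the image of $J_B$ in $\overline G$. If $C$ is generated in degree one, then $J_B$ is generated by $C_{0,1}$. Thus $N_{i+1}=\overline G_1\cdot N_i$ for all $i\ge1$, and the claim follows.
\end{proof}

\section{Applications}\label{sec:apps}
We begin with the observation that \eqref{E2} is automatic for mildly singular varieties in characteristic zero.

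\begin{lemma}\label{rational}
If $X$ is a complex projective variety with rational singularities, then every semiample line bundle on $X$ satisfies \eqref{E2}.
\end{lemma}

\begin{proof}
Pulling back to a resolution changes neither $\nu(L)$ nor the cohomology of the powers of $L$, so we may assume that $X$ is smooth. A form of the Kawamata--Viehweg vanishing theorem says that, if $N$ is a nef line bundle of numerical dimension $\nu$ on a smooth complex projective variety, then $H^i(X,N^{-1})=0$ for $i<\nu$ \cite[Example 4.3.7]{Laz}. Apply this to $N=L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fano}]
By Theorem~\ref{main}, it suffices to show that every semiample line bundle $L$ on $X$ is Ehrhart.

In case (1), the class $qL-(K_X+\Delta)$ is ample for every $q\ge0$. Kawamata--Viehweg vanishing for klt pairs then gives \eqref{E1}. The variety $X$ has rational singularities \cite[Theorem 5.22]{KM}, so Lemma~\ref{rational} gives \eqref{E2}. Note that every nef line bundle on $X$ is semiample by the base point free theorem \cite[Theorem 3.3]{KM}, so any two nef line bundles on $X$ form an Ehrhart pair.

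In case (2), we use the following facts. On a globally $F$-regular projective variety $Z$, nef line bundles have no higher cohomology, and $H^i(Z,N^{-1})=0$ whenever $N$ is ample and $i<\dim Z$ \cite[Section 4]{Smith}. Furthermore, if $g\colon X\to Z$ is a map of projective varieties with $g_*\cO_X=\cO_Z$ and $X$ is globally $F$-regular, then so is $Z$ \cite[Lemma 1.2]{LRT}. The first fact gives \eqref{E1}. Let $g\colon X\to Z$ be the fibration defined by $L$, so that $\dim Z=\nu(L)$ and $L^m=g^*N'$ for some $m\ge1$ and some ample line bundle $N'$.

We claim that $L$ itself descends to $Z$. By \eqref{E1} and Lemma~\ref{CM}(1), the function $h^0(X,L^q)$ is a nonzero polynomial, so $L^q$ has a nonzero section for all large $q$. For the statement of the theorem we need only globally generated $L$, and in that case the claim is immediate: $g$ is the first map in the Stein factorization of the map given by $H^0(X,L)$, and $L=g^*N$ with $N$ ample. We restrict to this case, which suffices because all of the bundles $A^aB^b$ are globally generated. As in the proof of Lemma~\ref{CM}, condition \eqref{E1} implies that $R^ig_*\cO_X=0$ for $i>0$. Hence
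\[
H^i(X,L^{-q})=H^i(Z,N^{-q})=0\qquad\text{for $i<\nu(L)$ and $q\ge1$,}
\]
which is \eqref{E2}.

Finally, Schubert varieties are globally $F$-regular in positive characteristic \cite{LRT} and of Fano type in characteristic zero \cite{AS}. Case (3) therefore follows from the other two, with the Lefschetz principle reducing characteristic zero to the complex numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{psi}]
Each $\LL_i$ is globally generated \cite{Kapranov}, and Pandharipande proved that $\LL^{\mathbf c}$ has no higher cohomology when all entries of $\mathbf c$ are nonnegative \cite{Pandharipande}. Since $\Mbar_{0,n}$ is smooth, Lemma~\ref{rational} shows that $(\LL^{\mathbf a},\LL^{\mathbf b})$ is an Ehrhart pair. The bundle $\LL^{\mathbf b-\mathbf a}$ has a nonzero section, so Theorem~\ref{main} applies. For the last assertion, take $\LL^{\mathbf a}=\LL_i\otimes\LL_j$ with $i\ne j$ and use Li's formula \cite{Li}.
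\end{proof}

For matroids, we need the scheme that Eur, Fink, and Larson construct in order to prove their Theorems A and B. It is usually reducible, which is why we stated Theorem~\ref{main} for schemes.

\begin{theorem}[{\cite{EFL}}]\label{EFL}
For every loopless matroid $M$ on $E$, there is a closed subscheme $Y_M$ of the complex permutohedral variety $X_E$ such that the following statements hold for every generalized permutohedron $P$.
\begin{itemize}
\item[(1)] We have $\chi(Y_M,\cL_P)=\chi(M,\cL_P)$.
\item[(2)] The restriction map $H^0(X_E,\cL_P)\to H^0(Y_M,\cL_P)$ is surjective.
\item[(3)] The restriction of $\cL_P$ to $Y_M$ satisfies \eqref{E1} and \eqref{E2}.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{matroid}]
Applying Theorem~\ref{EFL}(2) to a point, we see that $H^0(Y_M,\cO)=\mathbb{C}$. Let $A$ and $B$ be the restrictions of $\cL_P$ and $\cL_{P+R}$ to $Y_M$. For $a,b\ge0$, the bundle $A^aB^b$ comes from the generalized permutohedron $(a+b)P+bR$, so $(A,B)$ is an Ehrhart pair. By Theorem~\ref{EFL}(1) and Lemma~\ref{CM}(1), we have
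\[
h^*(A;t)=h^*(M,P;t)\qquad\text{and}\qquad h^*(B;t)=h^*(M,P+R;t).
\]
The bundle $\cL_R$ is globally generated, so a general section of it does not vanish at any associated point of $Y_M$. Such a section defines an injection $A\to B$, and the inequality follows from Theorem~\ref{main}.

Every lattice point in a Minkowski sum of generalized permutohedra is a sum of lattice points of the summands \cite[Corollary 46.2c]{Schrijver}. Together with Theorem~\ref{EFL}(2), this implies that the Cayley ring of $(A,B)$ is generated in degree one. The second assertion now follows from Theorem~\ref{equality}(2).
\end{proof}

\begin{remark}\label{obstacle}
An arbitrary inclusion $P\subset Q$ gives a map $\cL_P\to\cL_Q$ that vanishes along boundary divisors of $X_E$. Components of $Y_M$ can lie inside these divisors, and then the restriction of the map to $Y_M$ is not injective. This is the only step of the proof that fails for a general inclusion.
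\end{remark}

\section{Examples}\label{sec:ex}
We conclude by showing that the hypotheses of Theorem~\ref{main} cannot simply be removed.

\begin{example}\label{ex:K3}
Let $X\subset\PP^3$ be a smooth quartic surface, with $A=\cO_X$ and $B=\cO_X(1)$. Both bundles are globally generated, and \eqref{E2} holds, but $H^2(X,\cO_X)\ne0$. We have $\chi(X,B^q)=2q^2+2$, so
\[
h^*(A;t)=2\qquad\text{and}\qquad h^*(B;t)=2-2t+4t^2.
\]
\end{example}

\begin{example}\label{ex:dP}
Let $X$ be a del Pezzo surface of degree one, with $A=\cO_X$ and $B=\omega_X^{-1}$. This is an Ehrhart pair and $B$ has nonzero sections, but $B$ has a base point. We have $\chi(X,B^q)=\binom{q+1}{2}+1$, so
\[
h^*(A;t)=1\qquad\text{and}\qquad h^*(B;t)=1-t+t^2.
\]
The bundle $B^2$ is globally generated, and Theorem~\ref{period} with $m=2$ reads $1+t\le(1+t)^2(1+t^3)$.
\end{example}

\begin{example}\label{ex:curve}
One cannot repair Example~\ref{ex:K3} in general by replacing Euler characteristics with dimensions of spaces of sections. Let $X$ be a smooth plane quartic, let $A=\omega_X$, and let $B=A(D)$ for an effective divisor $D$ of degree three. Then $R(A)\subset R(B)$ is an inclusion of two-dimensional standard graded normal domains, both of which are Cohen--Macaulay. The numerators of their Hilbert series are $1+t+t^2+t^3$ and $1+3t+3t^2$, respectively.
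\end{example}

In Examples~\ref{ex:K3} and \ref{ex:curve}, the bundles $A$ and $B$ themselves fail to be Ehrhart. Our proof also uses the mixed powers $A^aB^b$, and we do not know whether this is necessary.

\begin{question}
Does Theorem~\ref{main} remain true if one assumes only that $A$ and $B$ are each Ehrhart?
\end{question}

\begin{thebibliography}{LLPP24}

\bibitem[AS14]{AS}
Dave Anderson and Alan Stapledon.
Schubert varieties are log Fano over the integers.
\emph{Proc. Amer. Math. Soc.}, 142:409--411, 2014.

\bibitem[BS07]{BS}
Matthias Beck and Frank Sottile.
Irrational proofs for three theorems of Stanley.
\emph{European J. Combin.}, 28:403--409, 2007.

\bibitem[BH93]{BH}
Winfried Bruns and J\"urgen Herzog.
\emph{Cohen--Macaulay rings}.
Cambridge University Press, 1993.

\bibitem[CLS11]{CLS}
David Cox, John Little, and Henry Schenck.
\emph{Toric varieties}.
American Mathematical Society, 2011.

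\bibitem[EFL25]{EFL}
Christopher Eur, Alex Fink, and Matt Larson.
Vanishing theorems for combinatorial geometries.
arXiv:2510.05207.

\bibitem[EL23]{EL}
Christopher Eur and Matt Larson.
$K$-theoretic positivity for matroids.
arXiv:2311.11996.

\bibitem[Har94]{Hartshorne}
Robin Hartshorne.
Generalized divisors on Gorenstein schemes.
\emph{$K$-Theory}, 8:287--339, 1994.

\bibitem[JS18]{JS}
Katharina Jochemko and Raman Sanyal.
Combinatorial positivity of translation-invariant valuations and a discrete Hadwiger theorem.
\emph{J. Eur. Math. Soc.}, 20:2181--2208, 2018.

\bibitem[Kap93]{Kapranov}
Mikhail Kapranov.
Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$.
\emph{J. Algebraic Geom.}, 2:239--262, 1993.

\bibitem[KM98]{KM}
J\'anos Koll\'ar and Shigefumi Mori.
\emph{Birational geometry of algebraic varieties}.
Cambridge University Press, 1998.

\bibitem[LLPP24]{LLPP}
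Matt Larson, Shiyue Li, Sam Payne, and Nicholas Proudfoot.
$K$-rings of wonderful varieties and matroids.
\emph{Adv. Math.}, 441:109554, 2024.

\bibitem[LRT06]{LRT}
Niels Lauritzen, Ulf Raben-Pedersen, and Jesper Funch Thomsen.
Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules.
\emph{J. Amer. Math. Soc.}, 19:345--355, 2006.

\bibitem[Laz04]{Laz}
Robert Lazarsfeld.
\emph{Positivity in algebraic geometry I}.
Springer, 2004.

\bibitem[Lee97]{Lee}
Yuan-Pin Lee.
A formula for Euler characteristics of tautological line bundles on the Deligne--Mumford moduli spaces.
\emph{Int. Math. Res. Not.}, (8):393--400, 1997.

\bibitem[Li26]{Li}
Shiyue Li.
Magic positivity of Snapper polynomials for matroids.
arXiv:2609.24917.

\bibitem[Pan97]{Pandharipande}
Rahul Pandharipande.
The symmetric function $h^0(\overline M_{0,n},\mathcal L_1^{x_1}\otimes\cdots\otimes\mathcal L_n^{x_n})$.
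\emph{J. Algebraic Geom.}, 6:721--731, 1997.

\bibitem[Sch03]{Schrijver}
Alexander Schrijver.
\emph{Combinatorial optimization: polyhedra and efficiency}.
Springer, 2003.

\bibitem[Smi00]{Smith}
Karen Smith.
Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties.
\emph{Michigan Math. J.}, 48:553--572, 2000.

\bibitem[Sta80]{Sta80}
Richard Stanley.
Decompositions of rational convex polytopes.
\emph{Ann. Discrete Math.}, 6:333--342, 1980.

\bibitem[Sta93]{Sta93}
Richard Stanley.
A monotonicity property of $h$-vectors and $h^*$-vectors.
\emph{European J. Combin.}, 14:251--258, 1993.

\bibitem[Stap08]{Stapledon}
Alan Stapledon.
A geometric interpretation of Stanley's monotonicity theorem.
Preprint, 2008.

\end{thebibliography}
\end{document}
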